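\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\calS}{\mathcal S}
\newcommand{\Sch}{\mathscr S}
\newcommand{\ol}{\overline}
\newcommand{\jR}{\langle R\rangle}
\newcommand{\ulin}{u^{\mathrm{lin}}}

\begin{document}

\title[Polynomial bounds for the mNV system]{Polynomial bounds and a sharp pointwise estimate for the modified Novikov-Veselov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nachman, Perry and Tataru showed that the modified Novikov-Veselov system (mNV) is globally well-posed in $L^2$, and that its solutions scatter. Their bounds involve an unspecified function of $R=\|u_0\|_{L^2}$, which originates in a compactness argument.

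We prove that these bounds are polynomial in $R$. This applies to the space-time norms, to each derivative of the flow map, and to the $\dot H^\sigma$ norms in the optimal range $\sigma>-1$. For the pointwise bound we find the exact order of growth: if $\ulin$ is the free wave to which $u$ scatters, then $|u-\ulin|\le CR^2M\ulin$ with an absolute constant $C$, and $R^2$ cannot be improved.

The proofs rest on a formula for the Davey-Stewartson II scattering transform with an amplitude of modulus at most one. It also yields the $\dot W^{1/4,4}$ estimate for this transform which the above authors left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The modified Novikov-Veselov equation (mNV) is an integrable, $L^2$ critical flow in the plane. It shares its scattering transform with the defocusing Davey-Stewartson~II equation (DS II). Global well-posedness for large $L^2$ data was established for DS II by Nachman, Regev and Tataru \cite{NRT}, and for mNV by Nachman, Perry and Tataru \cite{NPT}.

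Both results depend on a bound for the inverse of $w\mapsto\dbar w+u\bar w$ which is uniform on balls in $L^2$. That bound is proved in \cite{NRT} by concentration compactness, with no rate. Thus neither paper says how the size or the stability of a solution depends on its mass. Here we avoid estimating this inverse, and show that the dependence is polynomial.

\subsection{The mNV flow and the scattering transform}
Let $z=x+iy$, $\partial=\frac12(\partial_x-i\partial_y)$ and $\dbar=\frac12(\partial_x+i\partial_y)$. We study the Cauchy problem\footnote{In \cite{NPT} the nonlinearity carries the factor $3/4$. That is the equation solved by $2u$, so only absolute constants are affected. The factor $3$ matches the normalization \eqref{defS}.}
\begin{equation}\label{mNV}
u_t+(\partial^3+\dbar^3)u=3\mathcal N(u),\qquad u(0)=u_0\in L^2(\C),
\end{equation}
where
\[
\mathcal N(u)=u\,\dbar^{-1}\partial(\bar u\partial u)+\partial u\,\dbar^{-1}\partial|u|^2
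+u\,\partial^{-1}\dbar(\bar u\dbar u)+\dbar u\,\partial^{-1}\dbar|u|^2 .
\]
The linear flow is denoted by $S_{NV}(t)$.

Put $e_k(z)=e^{i(zk+\ol{zk})}$, and let $m_\pm(\cdot,k)\in 1+L^4$ solve $\dbar m_\pm=\pm e_{-k}u\,\ol{m_\pm}$. The scattering transform and the Fourier transform are
\begin{equation}\label{defS}
\calS u(k)=\frac1{2\pi i}\int e_k\,\bar u\,(m_++m_-)\,dz,\qquad
\hat u(k)=\frac i\pi\int e_{-k}\,u\,dz,
\end{equation}
with $dz$ the area measure. Both $\calS$ and its linearization $\calS_0u=\ol{\hat u}$ are norm preserving involutions of $L^2$. We let $|D|^\sigma$ multiply $\hat u$ by $|k|^\sigma$, and write $\|u\|_{\dot W^{\sigma,r}}=\||D|^\sigma u\|_{L^r}$ and $\dot H^\sigma=\dot W^{\sigma,2}$. The Strichartz norms are
\[
\|u\|_{S^p}=\|u\|_{L^p_t\dot W^{1/p,r}},\qquad \frac1p+\frac1r=\frac12,\quad 2<p<\infty .
\]
The solutions in \cite{NPT} are constructed in the $U^2$ type spaces $\dot X$, $\dot X^\sigma$ recalled in Section~\ref{s:prelim}. The Hardy-Littlewood maximal operator is denoted by $M$.

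\subsection{The main theorem}
The result to be improved is the following.

\begin{theorem}[{\cite[Theorem 1.4 and Section 5]{NPT}}]\label{t:NPT}
For each $u_0\in L^2$, \eqref{mNV} has a unique global solution $u\in\dot X$. It depends smoothly on $u_0$, lies in $\dot X^\sigma$ if $u_0\in H^\sigma$ with $\sigma>0$, and satisfies
\begin{equation}\label{IST}
\calS u(t)=e^{-it(k^3+\bar k^3)}\calS u_0 .
\end{equation}
With $W=\calS_0\calS$ and $\ulin(t)=S_{NV}(t)Wu_0$, one has $u(t)-\ulin(t)\to0$ in $L^2$ as $t\to\pm\infty$, and
\[
|u|\le C(\|u_0\|_{L^2})M\ulin,\qquad \|u\|_{\dot X^\sigma}\le C(\|u_0\|_{L^2})\|u_0\|_{H^\sigma},\quad\sigma\ge0 .
\]
\end{theorem}

Set $\jR=1+R$. From now on, implicit constants may depend on Lebesgue and Sobolev exponents and on orders of differentiation, but not on $R$.

\begin{theorem}\label{t:main}
Let $u$ be the solution to \eqref{mNV} with $\|u_0\|_{L^2}=R$.
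\begin{description}
\item[(i) Pointwise bound] For every $t$ and almost every $z$,
\begin{equation}\label{main-point}
|u(t,z)-\ulin(t,z)|\lesssim R^2\,M\ulin(t,z).
\end{equation}
\item[(ii) Dispersive bounds] For $2<p<\infty$,
\[
\|u\|_{S^p}\lesssim\jR^{9/p}R,\qquad \|u\|_{\dot X}\lesssim\jR^{17}R .
\]
\item[(iii) Lipschitz dependence] If $\tilde u$ is a solution with $\|\tilde u_0\|_{L^2}\le R$, then
\begin{equation}\label{main-lip}
\sup_t\|u(t)-\tilde u(t)\|_{L^2}\lesssim\jR^{16}\|u_0-\tilde u_0\|_{L^2}.
\end{equation}
For each $j\ge1$ there is $N(j)$ such that the $j$-th derivative at $u_0$ of the flow map $L^2\to\dot X$ has norm $\lesssim\jR^{N(j)}$.
\item[(iv) Sobolev bounds] For each $\sigma>-1$ there is $N_\sigma$, equal to $8$ if $|\sigma|<1$, such that
\begin{equation}\label{main-sob}
\sup_t\|u(t)\|_{\dot H^\sigma}\lesssim\jR^{N_\sigma}\|u_0\|_{\dot H^\sigma}.
\end{equation}
If $\sigma\ge0$, then also $\|u\|_{\dot X^\sigma}\lesssim\jR^{N_\sigma+17}\|u_0\|_{\dot H^\sigma}$.
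\item[(v) Scattering] The wave operator $W$ and its inverse have Lipschitz constants $\lesssim\jR^8$ on the ball of radius $R$ in $L^2$.
\end{description}
\end{theorem}

Part (i) and the range of $\sigma$ in (iv) are optimal, and some power of $R$ is needed in (iii) and (iv):

\begin{theorem}\label{t:opt}
a) For every $R>0$ there is a Schwartz datum of norm $R$ such that, on a nonempty open set, $\ulin(0)=0$ and $|u_0|\gtrsim R^2M\ulin(0)$.

b) For every $R>0$ there is a datum of norm $R$ which belongs to every $\dot H^\sigma$, and for which $\|u(t)\|_{\dot H^\sigma}\to\infty$ as $t\to\infty$ whenever $\sigma\le-1$.

c) The best constant in \eqref{main-sob} is $\gtrsim R^\sigma$ for $\sigma>0$, and the best constant in \eqref{main-lip} is $\gtrsim R$.
\end{theorem}

In particular, the best constant $C(R)$ in the pointwise bound of Theorem~\ref{t:NPT} is comparable to $1+R^2$ for $R\geq 1$. We do not claim that the exponents in (ii)--(v) are optimal. We have not been able to decide whether $\|u\|_{S^p}\lesssim R$.

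\subsection{Bounds for the scattering transform}
The dynamical statements will follow from four estimates at fixed time.

\begin{theorem}\label{t:S}
Let $\|u\|_{L^2}=R$.

a) Almost everywhere, $|\calS u-\calS_0u|\lesssim R^2M\hat u$.

b) If $\|u_1\|_{L^2},\|u_2\|_{L^2}\le R$, then
\[
\|(\calS-\calS_0)u_1-(\calS-\calS_0)u_2\|_{L^2}\lesssim R^2\jR^6\|u_1-u_2\|_{L^2}.
\]

c) If $0<\sigma<1$ and $2\le r<\infty$, then
\[
\|u\|_{\dot W^{\sigma,r}}\lesssim\jR^{3+\frac{4\sigma}{1+\sigma}}\|\widehat{\calS u}\|_{\dot W^{\sigma,r}} .
\]

d) If $\sigma>-1$, there are exponents $N',N''$ depending on $\sigma$ such that
\[
\||k|^\sigma\calS u\|_{L^2}\lesssim\jR^{N'}\|u\|_{\dot H^\sigma},\qquad
\|u\|_{\dot H^\sigma}\lesssim\jR^{N''}\||k|^\sigma\calS u\|_{L^2}.
\]
For $|\sigma|<1$ one may take $N'=2$ and $N''=6$.
\end{theorem}

The case $(\sigma,r)=(\frac14,4)$ of (c), with any constant $C(R)$, is posed as an open problem in \cite[Sections 1.6 and 4]{NPT}, where a Gagliardo-Nirenberg inequality serves as a substitute. Since DS II also multiplies $\calS u$ by a unimodular factor, \eqref{main-point}, \eqref{main-lip} and \eqref{main-sob} hold for that flow as well, with the same proofs.

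\subsection{Prior results}
The mNV equation is due to Bogdanov \cite{Bog}. Perry \cite{P14,P25} solved it by inverse scattering for Schwartz data, and Schottdorf \cite{Sch} developed the small data $L^2$ theory for a model nonlinearity. To our knowledge \cite{NPT} is the strongest available result for large data. For recent progress on the related Novikov-Veselov equation see \cite{CCR}.

The theory of $\calS$ on the Schwartz class goes back to Beals and Coifman \cite{BC} and Sung \cite{Su}. Brown \cite{Br} treated small potentials in $L^2$. Large potentials in weighted Sobolev spaces were considered in \cite{P16,AFR,BOP}, and in $L^2$ in \cite{NRT}. Versions of Theorem~\ref{t:S}(a),(b) with unspecified constants are in \cite[Theorem 1.2]{NRT}. From that paper we use the fractional integral bound \eqref{NRT-point} and the formula for differences of $\calS$.

Several other ideas below are borrowed. Lemma~\ref{l:disc} and its combination with the Schwarz lemma are counterparts of observations of Astala and P\"aiv\"arinta \cite{AP} for the Beltrami equation. Maps into the hyperbolic disc arise in the gauge equivalence of DS II with the Ishimori system; see for instance \cite{BIK}. The cancellation in Section~\ref{s:point} is in the spirit of Wente's lemma \cite{We}, and the map $F$ in Section~\ref{s:lip} is a Weierstrass type potential, as in \cite{Ko}.

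\subsection{An outline of the paper}
Section~\ref{s:prelim} lists the results we quote. In Section~\ref{s:jost} we show that
\[
\ol{\calS u(k)}=\frac i\pi\int e_{-k}(z)\,a(z,k)\,u(z)\,dz,\qquad |a|\le1,\qquad\|\nabla_za\|_{L^2_z}\lesssim R .
\]
These bounds on $a$ hold a priori, and they replace the compactness argument. The same amplitude represents the inverse transform.

Section~\ref{s:point} proves Theorem~\ref{t:S}(a) by two integrations by parts and a commutator identity, and shows that it is sharp. In Section~\ref{s:lip} we prove (b). The products of Jost functions in the differential of $\calS$ are controlled through a planar map which obeys the maximum principle. Section~\ref{s:sob} contains the proofs of (c) and (d), and Section~\ref{s:mnv} those of Theorems~\ref{t:main} and \ref{t:opt}.

\section{Preliminaries}\label{s:prelim}

We write $\|\cdot\|_p$ for the $L^p(\C)$ norm and $\Sch$ for the Schwartz class. The letter $P$ stands for a quantity $C\jR^N$, where $C$ and $N$ are independent of $R$ and may change from line to line.

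\subsection{Singular and fractional integrals}
The operator $\dbar^{-1}$ is convolution with $1/(\pi z)$. The Beurling transform $B=\partial\dbar^{-1}$ has symbol $k/\bar k$ and is unitary on $L^2$. Acting in $z$, it is bounded on $L^p_z$ and on $L^p_zL^q_k$ for $1<p,q<\infty$ \cite{BCP}. For $|\alpha|<\frac12$, the theory of $A_p$ weights \cite{St} and the Stein-Weiss inequality \cite{SW} give
\begin{gather}
\||z|^\alpha\nabla\dbar^{-1}h\|_{4/3}+\||z|^{\alpha-1}\dbar^{-1}h\|_{4/3}+\||z|^\alpha\dbar^{-1}h\|_4\lesssim\||z|^\alpha h\|_{4/3},\label{SW1}\\
\||z|^\alpha\dbar^{-1}h\|_4\lesssim\||z|^{\alpha+1}h\|_4,\qquad
\||z|^{2\alpha}Mh\|_2\lesssim\||z|^{2\alpha}h\|_2 .\label{SW2}
\end{gather}
By \cite[Corollary 2.2]{NRT}, every $h\in L^2$ satisfies
\begin{equation}\label{NRT-point}
|\dbar^{-1}(e_{-k}h)(z)|^2\lesssim Mh(z)\,M\hat h(k).
\end{equation}

\begin{lemma}\label{l:w}
Let $h\in\Sch$ and $w=\dbar^{-1}(e_{-k}h)$. Then
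\begin{align}
\||z|^{\sigma/2}w\|_4^2&\lesssim\||z|^\sigma h\|_2\,M\hat h(k),&&|\sigma|<1,\label{w1}\\
\||z|^{\sigma/2}w\|_4^2&\lesssim\|h\|_2\,M(|D|^\sigma\hat h)(k),&&0<\sigma<1.\label{w2}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{NRT-point} and \eqref{SW2}. For the second, set $w_\sigma=\dbar^{-1}(e_{-k}|z|^\sigma h)$. Then $w=|z|^{-\sigma}w_\sigma-\dbar^{-1}(w_\sigma\dbar|z|^{-\sigma})$, so $\||z|^{\sigma/2}w\|_4\lesssim\||z|^{-\sigma/2}w_\sigma\|_4$ by \eqref{SW2}. Now apply \eqref{NRT-point} to $|z|^\sigma h$, and use \eqref{SW2} with $2\alpha=-\sigma$.
\end{proof}

\subsection{Schwartz potentials}
We use the following facts from \cite{BC,Su}; see \cite[Sections 1.1, 3 and 4]{NRT} for the present normalization.

For $v\in\Sch$ the real-linear operators $h\mapsto h\mp\dbar^{-1}(v\bar h)$ are invertible on $L^4$. Hence there is a unique pair $(m,n)$ tending to $(1,0)$ at infinity with
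\begin{equation}\label{jost}
\dbar m=v\bar n,\qquad\dbar n=v\bar m .
\end{equation}
We call it the \emph{Jost pair} of $v$. It is smooth, and $\nabla^j(m-1,n)=O(|z|^{-1-j})$. For $v=e_{-k}u$ we have $m_\pm=m\pm n$, so that
\begin{equation}\label{defb}
\ol{\calS u(k)}=i\,b(e_{-k}u),\qquad b(v):=\frac1\pi\int v\bar m\,dz=\lim_{z\to\infty}zn(z).
\end{equation}
The map $\calS$ is an involution of $\Sch$ which preserves the $L^2$ norm. If $u\in\Sch$ and $s=\calS u$, then for fixed $z$ and as functions of $k$,
\begin{equation}\label{dual}
(m,\,e_{-k}\bar n)\quad\text{is the Jost pair of}\quad e_{-k}(z)s(k).
\end{equation}
Finally, $\calS$ takes $\lambda u(\lambda z)$ to $\lambda^{-1}s(k/\lambda)$.

The transform extends continuously to $L^2$, by \cite{NRT} or by Theorem~\ref{t:S}(b) for Schwartz functions. It therefore suffices to prove Theorem~\ref{t:S} in $\Sch$. In (a) and (b) we approximate in $L^2$. In (c) and (d) we approximate $u$ or $\calS u$ both in $L^2$ and in the norm on the right, and use lower semicontinuity on the left.

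\subsection{Function spaces and local theory}
Let $U^2_{NV}$ be the atomic $U^2$ space adapted to $S_{NV}(t)$, and let $P_\lambda$ be dyadic Littlewood-Paley projections. As in \cite[Section 2]{NPT},
\[
\|u\|_{\dot X^\sigma}^2=\sum_\lambda\lambda^{2\sigma}\|P_\lambda u\|_{U^2_{NV}}^2,\qquad\dot X=\dot X^0 .
\]
The $\dot X$ norm controls the $L^\infty L^2$ and $S^p$ norms, and $\|S_{NV}(t)h\|_{\dot X^\sigma}\lesssim\|h\|_{\dot H^\sigma}$. Let $NL$ be the symmetric real-trilinear map for which $NL(u,u,u)$ is the Duhamel term of \eqref{mNV}, integrated from an endpoint of a time interval $I$.

\begin{proposition}[{\cite[Lemma 3.6 and Corollary 3.4]{NPT}}]\label{p:local}
With all norms taken on $I$, and with $\sigma\ge0$,
\begin{align*}
\|NL(u_1,u_2,u_3)\|_{\dot X}&\lesssim\big(\|u_1\|_{S^4}\|u_2\|_{\dot X}+\|u_1\|_{\dot X}\|u_2\|_{S^4}\big)\|u_3\|_{\dot X},\\
\|NL(u,u,u)\|_{\dot X^\sigma}&\lesssim\|u\|_{S^4}\|u\|_{\dot X}\|u\|_{\dot X^\sigma}.
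\end{align*}
If $u$ is a solution with $L^2$ norm $R$, and $R\|u\|_{S^4(I)}$ is less than a small absolute constant, then $\|u\|_{\dot X(I)}\lesssim R$.
\end{proposition}

This proposition is needed only for the parts of Theorem~\ref{t:main} which involve $\dot X^\sigma$.

\section{Estimates on the Jost Functions}\label{s:jost}

\subsection{A map into the unit disc}
Fix $v\in\Sch$ with $\|v\|_2=R$ and Jost pair $(m,n)$.

\begin{lemma}\label{l:disc}
We have $|n|<|m|$ everywhere.
\end{lemma}

\begin{proof}
For $|c|=1$, the function $h=cm+\bar cn$ solves $\dbar h=v\bar h$ and tends to $c$. We apply the similarity principle \cite{Ve}. Let $\kappa=v\bar h/h$, with $\kappa=0$ where $h=0$. Then $\dbar^{-1}\kappa$ is continuous and tends to zero, and $h\exp(-\dbar^{-1}\kappa)$ is entire. This function therefore equals $c$, so $h$ has no zeros.

If $|m|=|n|$ at some point, then a suitable choice of $c$ makes $h$ vanish there. Hence $|m|\ne|n|$ everywhere, and the limit at infinity decides the sign.
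\end{proof}

We may now define
\[
f=\frac nm,\qquad\gamma=\frac{\bar m}m,\qquad g=\gamma\bar f,\qquad a=\gamma(1-|f|^2).
\]
All four are bounded by $1$. The system \eqref{jost} gives $\dbar f=av$ and $\dbar m=gvm$. By Liouville's theorem,
\begin{equation}\label{fl}
f=\dbar^{-1}(av),\qquad m=e^\ell,\qquad\ell:=\dbar^{-1}(gv).
\end{equation}
Since $\gamma=e^{\bar\ell-\ell}$, we have
\begin{equation}\label{chain}
|\nabla\gamma|+|\nabla a|\lesssim|\nabla\ell|+|f||\nabla f|,\qquad|\nabla g|\lesssim|\nabla\ell|+|\nabla f|.
\end{equation}
Together with the unitarity of $B$, this proves the a priori bound
\begin{equation}\label{energy}
\|\nabla(f,\ell,\gamma,g,a)\|_2\lesssim R .
\end{equation}
Moreover $zf$ and $zn$ have the same limit at infinity, so
\begin{equation}\label{b-a}
b(v)=\lim_{z\to\infty}zf(z)=\frac1\pi\int av\,dz .
\end{equation}

Next we compare $f$ with its linearization $w=\dbar^{-1}v$. By \eqref{fl} and the product rule,
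\begin{equation}\label{parts}
f=aw-\dbar^{-1}(w\dbar a),\qquad\ell=gw-\dbar^{-1}(w\dbar g).
\end{equation}

\begin{lemma}\label{l:f}
For $|\alpha|<\frac12$,
\begin{gather}
\||z|^\alpha f\|_4\lesssim\jR\||z|^\alpha w\|_4,\qquad\|w\|_4\lesssim\jR\|f\|_4,\label{f-w}\\
\big\||z|^\alpha\big(|\nabla a|+|\nabla\gamma|+|z|^{-1}|a-1|\big)\big\|_{4/3}\lesssim R\||z|^\alpha f\|_4 .\label{a-f}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{parts}, \eqref{SW1}, \eqref{energy} and H\"older's inequality. The second follows in the same way from the identity
\[
\dbar\bar g=\dbar(\bar\gamma f)=\bar\gamma av+\bar\gamma f\big(gv-\ol{\partial\ell}\big)=v-\bar g\,\ol{\partial\ell},
\]
which gives $w=\bar g+\dbar^{-1}(\bar g\,\ol{\partial\ell})$.

For \eqref{a-f}, note that $|\dbar\ell|=|f||v|$. By \eqref{SW1} and \eqref{energy}, both $|z|^\alpha\nabla\ell$ and $|z|^\alpha f\nabla f$ have $L^{4/3}$ norm $\lesssim R\||z|^\alpha f\|_4$. Now use \eqref{chain}, and apply \eqref{SW1} to $a-1=\dbar^{-1}\dbar a$.
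\end{proof}

\begin{lemma}\label{l:tame}
For every integer $j\ge1$ we have $\|\nabla^ja\|_2\lesssim\jR^{j-1}\|v\|_{\dot H^{j-1}}$.
\end{lemma}

\begin{proof}
The case $j=1$ is \eqref{energy}. For $j\ge2$, rescale so that $\|v\|_{\dot H^{j-1}}=R$. Then $\|\nabla^iv\|_p\lesssim R$ for $i\le j-2$ and $2\le p<\infty$. By the chain rule, $\nabla^ia$ and $\nabla^ig$ are bounded by sums of products $\prod_l|\nabla^{i_l}(f,\ell)|$ with $i_l\ge1$ and $\sum i_l=i$.

We claim that $\|\nabla^i(f,\ell)\|_p\lesssim R\jR^{i-1}$ for $1\le i<j$ and $2\le p<\infty$, and also for $(i,p)=(j,2)$. By \eqref{fl} it suffices to bound $\nabla^{i-1}(av,gv)$ in $L^p$. The term with all derivatives on $v$ has norm $\lesssim R$. Each other term is a product of a derivative of $v$ of order at most $j-2$ and of derivatives of $(f,\ell)$ of total order at most $i-1$. Induction on $i$ and H\"older's inequality prove the claim. Another application of the chain rule then bounds $\nabla^ja$.
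\end{proof}

\subsection{The amplitude of the scattering transform}\label{s:amp}
Let $u\in\Sch$, $\|u\|_2=R$ and $s=\calS u$. Taking $v=e_{-k}u$, we obtain functions $f,\ell,\gamma,a,w$ of $(z,k)$.

The functions $|f|$ and $a$ depend only on $m$ and $|n|$. By \eqref{dual}, they are therefore also the functions attached to the potential $e_{-k}s$ in the variable $k$. Thus \emph{Lemma~\ref{l:f} holds in $k$ as well}, with $w$ replaced by $w^*=\dbar_k^{-1}(e_{-k}s)$. Formulas \eqref{defb} and \eqref{b-a}, used in each variable, give
\begin{equation}\label{rep}
\ol{s(k)}=\frac i\pi\int e_{-k}\,a\,u\,dz,\qquad
\ol{u(z)}=\frac i\pi\int e_{-k}\,a\,s\,dk .
\end{equation}

From \eqref{f-w} and \eqref{w1} we have
\begin{equation}\label{f-max}
\|f(\cdot,k)\|_4^2\lesssim\jR^2R\,M\hat u(k).
\end{equation}
Let $\beta$ be $a$ or $\gamma$, and let $h\in\Sch$. Integrating by parts, and using \eqref{w1}, \eqref{a-f} and \eqref{f-max}, we find
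\begin{equation}\label{psdo}
\begin{aligned}
\Big|\int e_{-k}(\beta-1)h\,dz\Big|&\le\|\dbar^{-1}(e_{-k}h)\|_4\|\nabla\beta\|_{4/3}\\
&\lesssim\jR R^{3/2}\big(\|h\|_2\,M\hat h(k)\,M\hat u(k)\big)^{1/2}.
\end{aligned}
\end{equation}

\section{The Sharp Pointwise Bound}\label{s:point}

\subsection{The upper bound}
Taking $h=u$ in \eqref{psdo} already gives Theorem~\ref{t:S}(a) with an extra factor $\jR$. A cancellation removes this factor.

\begin{proposition}\label{p:point}
For $v\in\Sch$ and $w=\dbar^{-1}v$,
\[
\Big|\int(a-1)v\,dz\Big|\lesssim\|v\|_2\|w\|_4^2 .
\]
\end{proposition}

\begin{proof}
Differentiating $a=e^{\bar\ell-\ell}(1-|f|^2)$ and using \eqref{fl} gives
\[
\dbar a=a\,\ol{\partial\ell}-\gamma f\,\ol{\partial f}-2agv=\gamma^2\ol Q-2agv,\qquad Q:=a\,\partial\ell-g\,\partial f .
\]
Here we used $\gamma^2\bar a=a$ and $\gamma^2\bar g=\gamma f$. Now insert \eqref{parts} into $Q$. The two terms $ag\,\partial w$ cancel, and what remains is
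\begin{equation}\label{Q}
Q=a\big(w\,\partial g-B(w\,\dbar g)\big)-g\big(w\,\partial a-B(w\,\dbar a)\big).
\end{equation}
Hence $\|Q\|_{4/3}\lesssim R\|w\|_4$ by \eqref{energy}.

Since $v=\dbar w$ and $2wv=\dbar(w^2)$, two integrations by parts yield
\begin{equation}\label{key}
\int(a-1)v\,dz=-\int w\,\dbar a\,dz=-\int\gamma^2w\,\ol Q\,dz-\int w^2\,\dbar(ag)\,dz .
\end{equation}
There are no boundary terms, as $w$ and $a-1$ are $O(|z|^{-1})$. Both integrals on the right are $O(R\|w\|_4^2)$.
\end{proof}

Theorem~\ref{t:S}(a) follows from \eqref{rep}, Proposition~\ref{p:point} with $v=e_{-k}u$, and \eqref{w1} with $\sigma=0$.

\subsection{The lower bound}
The extremal potentials consist of two waves of high frequency, whose cubic interaction reaches frequency zero.

\begin{proposition}\label{p:example}
For every $R>0$ there is $v\in\Sch$ with $\|v\|_2=R$ such that, for $k$ near $0$,
\[
\hat v(k)=0,\qquad|\calS v(k)|\gtrsim R^2M\hat v(k)>0 .
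\]
\end{proposition}

\begin{proof}
Fix a nonzero $\varphi\ge0$ in $\Sch$ with $\hat\varphi$ compactly supported. For large $\lambda$ set
\[
w=A\lambda^{-1}\varphi(z)\,\eta(\lambda x),\qquad\eta(x)=e^{ix}+e^{2ix},\qquad v=\dbar w .
\]
Choose $A>0$ so that $\|v\|_2=R$; then $A\approx R$. The transform $\hat v$ is supported within bounded distance of the points $\lambda/2$ and $\lambda$, and $\|\hat v\|_1\lesssim R$. Therefore
\begin{equation}\label{ex-max}
M\hat v(k)\lesssim R\lambda^{-2},\qquad|k|\le1 .
\end{equation}

We compute $b(v)$ as $\lambda\to\infty$. In this proof only, the $O$ terms may depend on $R$, and $O_p$ indicates a bound in every $L^p$ with $1<p<\infty$.

We have $w,\partial_yw=O_p(\lambda^{-1})$ and $\nabla w=O_p(1)$. By \eqref{fl} and \eqref{chain}, $\nabla(f,\ell,g,a)=O_p(1)$. Then \eqref{parts} shows that $f-aw$ and $\ell-gw$ are uniformly $O(\lambda^{-1})$, with gradients $O_p(\lambda^{-1})$. Hence $f$, $g$, $\gamma-1$ and $a-1$ are uniformly $O(\lambda^{-1})$. Returning to \eqref{fl}, \eqref{chain} and \eqref{parts}, we get
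\[
\nabla(\ell,\gamma,a)=O_p(\lambda^{-1}),\qquad\nabla g=\nabla\bar w+O_p(\lambda^{-1}).
\]
Consequently $Q=w\,\partial\bar w-B(w\,\dbar\bar w)+O_p(\lambda^{-2})$, by \eqref{Q}.

The symbol of $B$ is $1+O(\lambda^{-1})$ on the support of $\hat w$, so $\|B^*w-w\|_2=O(\lambda^{-2})$. Also $\partial\bar w-\dbar\bar w=O_p(\lambda^{-1})$. It follows that the first integral on the right of \eqref{key} is $O(\lambda^{-3})$. Since $\int v=0$, and the mean value of $\eta^2\bar\eta'$ is $-2i$, we obtain
\[
\pi b(v)=-\int w^2\,\dbar\bar w\,dz+O(\lambda^{-3})=iA^3\lambda^{-2}\int\varphi^3dz+O(\lambda^{-3}).
\]
Thus $|\calS v(0)|\gtrsim R^3\lambda^{-2}$ once $\lambda$ is large. We conclude by \eqref{ex-max} and the continuity of $\calS v$.
\end{proof}

\section{The Lipschitz Bound}\label{s:lip}

\subsection{Products of Jost functions}
Let $v\in\Sch$ with $\|v\|_2\le R$. Denote the Jost pairs of $v$ and $\bar v$ by $(m,n)$ and $(\tilde m,\tilde n)$, and set $\tilde f=\tilde n/\tilde m$. The individual Jost functions are exponentials of $\dot H^1$ functions. Their products nevertheless obey a polynomial bound in $L^2$.

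\begin{proposition}\label{p:product}
We have $\|m\tilde m-1\|_2=\|n\tilde n\|_2\lesssim\jR^4\|f\tilde f\|_2$.
\end{proposition}

\begin{proof}
By \eqref{jost},
\begin{equation}\label{closed}
\dbar(m\tilde m)=v\bar n\tilde m+\bar v\,m\ol{\tilde n}=\partial(\ol{n\tilde n}).
\end{equation}
Since $n\tilde n\in L^2$, Liouville's theorem shows that $G:=m\tilde m-1$ equals $B(\ol{n\tilde n})$. This proves the equality of norms. Put
\[
\rho=|f\tilde f|^2,\qquad\nu=\|f\tilde f\|_2,\qquad Y=\|G\|_2,\qquad Z=\|(1-\rho)^{1/2}G\|_2 .
\]
The function $\rho$ is smooth, takes values in $[0,1)$, and tends to zero at infinity. By \eqref{energy}, $\|\nabla\rho\|_2\lesssim R$.

\emph{Step 1: the region where $\rho$ is not close to $1$.} The equality of norms reads $\int|G|^2=\int\rho|1+G|^2$. Hence
\begin{equation}\label{Z}
Z^2=\int\rho\,(1+2\operatorname{Re}G)\,dz\le\nu^2+2\nu Y .
\end{equation}
We also have $|\{\rho>\frac14\}|\le4\nu^2$.

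\emph{Step 2: the maximum principle.} By \eqref{closed} there is a smooth $F:\C\to\C$ with $\partial F=m\tilde m$ and $\dbar F=\ol{n\tilde n}$. Lemma~\ref{l:disc} and \eqref{closed} give
\begin{equation}\label{F}
|\dbar F|<|\partial F|,\qquad|\dbar\partial F|\le2|v||\partial F| .
\end{equation}
In particular $F$ has positive Jacobian, so it is an open map. By the coarea formula and Sard's theorem, $\rho$ has a regular value $\theta\in(\frac14,\frac12)$ for which
\[
L:=\int_{\{\rho=\theta\}}|\nabla F|\,d\mathcal H^1\lesssim\int_{\{\frac14<\rho<\frac12\}}|\nabla\rho||\partial F|\,dz\lesssim R(Z+\nu).
\]
The set $\{\rho>\theta\}$ has finitely many components. Each is enclosed by a Jordan curve $\Gamma\subset\{\rho=\theta\}$. If $c$ is a value taken by $F$ on $\Gamma$, then $|F-c|\le L$ on $\Gamma$. Since $F$ is open, the same bound holds inside $\Gamma$. We thus obtain a locally constant function $c$ on $\{\rho>\theta\}$ with $|F-c|\le L$.

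\emph{Step 3: a Caccioppoli inequality.} Let $\chi=\chi_0(\rho)$, where $\chi_0$ is smooth, $0\le\chi_0\le1$, $\chi_0=0$ on $[0,\frac12]$ and $\chi_0=1$ on $[\frac34,1]$. Then $\chi$ has compact support in $\{\rho>\theta\}$, and $\|\nabla\chi\|_2\lesssim R$. By \eqref{F},
\[
\int\chi^2|\partial F|^2dz=-\int\ol{(F-c)}\big(\chi^2\,\dbar\partial F+2\chi\,\dbar\chi\,\partial F\big)dz\lesssim LR\|\chi\partial F\|_2 .
\]
Therefore $\|\chi\partial F\|_2\lesssim R^2(Z+\nu)$.

Splitting the plane at $\rho=\frac34$ and using \eqref{Z}, we conclude that
\[
Y\lesssim Z+\nu+\|\chi\partial F\|_2\lesssim\jR^2\big(\nu+(\nu Y)^{1/2}\big).
\]
As $Y$ is finite, this gives $Y\lesssim\jR^4\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:S}(b)}
We first recall how the difference formula of \cite{NRT} is derived. Let $(m,n)$ be the Jost pair of $v_1$, and $(\tilde m,\tilde n)$ that of $\bar v_2$. Then
\[
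\dbar(n\tilde m)-\ol{\dbar(m\tilde n)}=(v_1-v_2)\,\bar m\tilde m-\ol{(v_1-v_2)}\,n\ol{\tilde n}.
\]
The integral of the left side is $\pi b(v_1)-\pi\ol{b(\bar v_2)}$. The case $v_1=v_2$ shows that $\ol{b(\bar v_2)}=b(v_2)$. So the integral of the right side is $\pi b(v_1)-\pi b(v_2)$.

Now let $h=u_2-u_1$ and $u=u_1+\theta h$ for $0\le\theta\le1$, so that $\|u\|_2\le R$. For fixed $k$ the Jost pairs depend continuously on $\theta$ in $L^4$, because they solve invertible linear equations which depend continuously on $\theta$. Hence
\[
\frac d{d\theta}\ol{\calS u(k)}=\frac i\pi\int\big(e_{-k}h\,\bar m\tilde m-e_k\bar h\,n\ol{\tilde n}\big)dz,
\]
where the two pairs now belong to $e_{-k}u$ and $e_k\bar u$. We split
\[
\bar m\tilde m=1+(\gamma-1)+\gamma(m\tilde m-1).
\]
The first term contributes $\hat h$. By \eqref{psdo}, the second contributes a function of $k$ whose $L^2$ norm is $\lesssim\jR R^2\|h\|_2$.

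The bound \eqref{f-max} also holds for $\tilde f$, since $M\hat{\bar u}(-k)=M\hat u(k)$. By Proposition~\ref{p:product}, the third term and the term with $n\ol{\tilde n}$ are bounded by
\[
\|h\|_2\,\|n\tilde n\|_2\lesssim\jR^4\|h\|_2\|f\|_4\|\tilde f\|_4\lesssim\jR^6R\,\|h\|_2\,M\hat u(k).
\]
Taking the $L^2$ norm in $k$ and integrating in $\theta$ completes the proof. \qed

\section{Nonlinear Sobolev Inequalities}\label{s:sob}

We keep the notation of Section~\ref{s:amp}. By \eqref{rep},
\begin{equation}\label{T}
\bar u=\hat s+Ts,\qquad Th(z):=\frac i\pi\int e_{-k}(z)\big(a(z,k)-1\big)h(k)\,dk .
\end{equation}
Duality, \eqref{psdo} and H\"older's inequality show that
\begin{equation}\label{T-L2}
\|Th\|_2\le P\,\|M\hat u\|_{L^2(\operatorname{supp}h)}^{1/2}\|h\|_2 .
\end{equation}
In particular $T$ is bounded on $L^2$.

\subsection{Proof of Theorem~\ref{t:S}(c)}
Let $H=M(|D|^\sigma\hat s)$, so that $\|H\|_r\lesssim\|\hat s\|_{\dot W^{\sigma,r}}$. By \eqref{w2} and \eqref{f-w} in the variable $k$, for every $z$ we have
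\begin{equation}\label{fH}
\||k|^{\sigma/2}w^*\|_{L^4_k}^2\lesssim RH(z),\qquad\||k|^{\sigma/2}f\|_{L^4_k}^2\lesssim\jR^3H(z).
\end{equation}
Take a smooth dyadic partition of unity $\chi_\lambda(k)$, $\lambda\in2^{\mathbb Z}$, supported in annuli $A_\lambda=\{|k|\approx\lambda\}$. Set $s_\lambda=\chi_\lambda s$ and $E_\lambda=Ts_\lambda$. Then
\[
\nabla E_\lambda=\lambda E'_\lambda+F_\lambda,\qquad F_\lambda=\frac i\pi\int e_{-k}\,s_\lambda\,\nabla_za\,dk .
\]
Here $E'_\lambda$ arises when the derivative falls on $e_{-k}$. It has the same form as $E_\lambda$, with $\chi_\lambda$ replaced by another bump function adapted to $A_\lambda$.

\emph{Step 1: the bounds for $E_\lambda$ and $E'_\lambda$.} Write $e_{-k}s=\dbar_kw^*$ and integrate by parts in $k$. Using \eqref{a-f} in the variable $k$, and then \eqref{f-w} and \eqref{fH}, we get
\begin{equation}\label{E}
\begin{aligned}
\sum_\lambda\lambda^\sigma\big(|E_\lambda|+|E'_\lambda|\big)&\lesssim\int|k|^\sigma|w^*|\Big(|\nabla_ka|+\frac{|a-1|}{|k|}\Big)dk\\
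&\lesssim R\,\||k|^{\sigma/2}w^*\|_{L^4_k}\||k|^{\sigma/2}f\|_{L^4_k}\lesssim\jR^3H .
\end{aligned}
\end{equation}

\emph{Step 2: the bound for $F_\lambda$.} Put $\tau=\frac\sigma{1+\sigma}\in(0,\frac12)$ and $q=r(1+\sigma)$, so that $\frac1r=\frac1q+\frac\tau r$.

We have $|\widehat{s_\lambda}|\lesssim\min(\lambda R,\lambda^{-\sigma}H)$. Summing in $\lambda$, as in Hedberg's inequality, gives $|\hat s|\lesssim R^\tau H^{1-\tau}$. Part (a), applied to $u=\calS s$, then yields
\begin{equation}\label{uq}
\|u\|_q\lesssim\jR^2\|\hat s\|_q\lesssim\jR^{2+\tau}\|H\|_r^{1-\tau}.
\end{equation}
Next, $\|f(z,\cdot)\|^2_{L^4(A_\lambda)}$ is $\lesssim\lambda$ because $|f|\le1$, and is $\lesssim\lambda^{-\sigma}\jR^3H(z)$ by \eqref{fH}. The geometric mean of these bounds, with weights $1-2\tau$ and $2\tau$, gives
\begin{equation}\label{fmixed}
\|f\|_{L^{r/\tau}_zL^4(A_\lambda)}\lesssim\lambda^{\frac12-\sigma}\jR^{3\tau}\|H\|_r^\tau .
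\end{equation}
By \eqref{fl}, $|\dbar_zf|\le|u|$ and $|\dbar_z\ell|=|u||f|$. Hence \eqref{chain} and the mixed norm bounds for $B$ imply
\[
\|\nabla_za\|_{L^r_zL^2(A_\lambda)}\lesssim\|f\|_{L^{r/\tau}_zL^4(A_\lambda)}\,\|u\|_{L^q_zL^4(A_\lambda)}\lesssim\lambda^{1/2}\|u\|_q\,\|f\|_{L^{r/\tau}_zL^4(A_\lambda)} .
\]
By Cauchy-Schwarz in $k$, \eqref{uq} and \eqref{fmixed},
\begin{equation}\label{Fl}
\lambda^{\sigma-1}\|F_\lambda\|_r\lesssim\jR^{2+4\tau}\|s_\lambda\|_2\|H\|_r .
\end{equation}

\emph{Step 3: summation.} We have $|P_\mu E_\lambda|\lesssim\min(ME_\lambda,\mu^{-1}M\nabla E_\lambda)$. Since $0<\sigma<1$, the Littlewood-Paley inequality, Schur's test and the Fefferman-Stein inequality give
\[
\|Ts\|_{\dot W^{\sigma,r}}\lesssim\Big\|\Big(\sum_\lambda\lambda^{2\sigma}|E_\lambda|^2+\lambda^{2\sigma-2}|\nabla E_\lambda|^2\Big)^{1/2}\Big\|_r .
\]
For $E_\lambda$ and $E'_\lambda$ we use \eqref{E}. For $F_\lambda$ we use Minkowski's inequality, which applies as $r\ge2$, followed by \eqref{Fl} and $\sum\|s_\lambda\|_2^2\lesssim R^2$. The result is $\|Ts\|_{\dot W^{\sigma,r}}\lesssim\jR^{3+4\tau}\|H\|_r$. In view of \eqref{T}, this proves (c). \qed

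\subsection{Proof of Theorem~\ref{t:S}(d) for \texorpdfstring{$|\sigma|<1$}{|sigma|<1}}
The first inequality follows from part (a) and \eqref{SW2}. For the second, Proposition~\ref{p:point} and \eqref{f-w} give
\[
|\hat u(k)|\le|s(k)|+CR\jR^2\|f(\cdot,k)\|_4^2 .
\]
We multiply by $|k|^\sigma$, take the $L^2$ norm, and exchange the order of integration. By \eqref{f-w} and \eqref{w1} in the variable $k$,
\[
\iint|k|^{2\sigma}|f|^4\,dk\,dz\lesssim\jR^4\||k|^\sigma s\|_2^2\,\|M\hat s\|_2^2\lesssim\jR^4R^2\||k|^\sigma s\|_2^2 .
\]
Thus $\|u\|_{\dot H^\sigma}\lesssim\jR^6\||k|^\sigma s\|_2$. \qed

\subsection{Proof of Theorem~\ref{t:S}(d) for \texorpdfstring{$\sigma\ge1$}{sigma>=1}}
Let $u\ne0$. The norms $\|u\|_{\dot H^\sigma}$ and $\||k|^\sigma s\|_2=\|\hat s\|_{\dot H^\sigma}$ scale in the same way. We may therefore assume that the smaller one equals $R$, and write the larger one as $R\Lambda^\sigma$ with $\Lambda\ge1$. It suffices to show that $\Lambda\le P$.

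By interpolation and the case $\sigma=\frac12$, we have $\|u\|_{\dot H^{1/2}}\le P$. Now let $\lambda$ range over $1,2,4,\dots$. Let $s_1$ be the restriction of $s$ to $\{|k|\le1\}$, and let $s_\lambda$ be its restriction to $\{\lambda/2<|k|\le\lambda\}$ for $\lambda\geq2$. By \eqref{SW2}, the $L^2$ norm of $M\hat u$ on the corresponding set is at most $P\lambda^{-1/2}$. So \eqref{T-L2} gives
\begin{equation}\label{low}
\|Ts_\lambda\|_2\le P\lambda^{-1/4}\|s_\lambda\|_2 .
\end{equation}

Let $j=\lfloor\sigma\rfloor+1$, and expand $\nabla^jTs_\lambda$ by the Leibniz rule. The term with all derivatives on $e_{-k}$ has norm at most $P\lambda^j\|s_\lambda\|_2$. If $i\ge1$ derivatives fall on $a$, then Minkowski's inequality and Lemma~\ref{l:tame} give the bound
\[
P\lambda^{j-i}\|s_\lambda\|_1\sup_{|k|\le\lambda}\|e_{-k}u\|_{\dot H^{i-1}}\le P\lambda^{j-i+1}(\lambda+\Lambda)^{i-1}\|s_\lambda\|_2 ,
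\]
where we used $i-1\le\sigma$. Hence
\begin{equation}\label{high}
\|\nabla^jTs_\lambda\|_2\le P\lambda(\lambda+\Lambda)^{j-1}\|s_\lambda\|_2 .
\end{equation}
Set $\theta=\sigma/j\in[\frac12,1)$ and $\delta=(1-\theta)/4\in(0,\theta)$. Interpolation between \eqref{low} and \eqref{high} gives
\[
\|Ts_\lambda\|_{\dot H^\sigma}\le P\lambda^{\theta-\delta}(\lambda+\Lambda)^{\sigma-\theta}\|s_\lambda\|_2 .
\]
We sum in $\lambda$, using $\|s_\lambda\|_2\le R$ for $\lambda\le\Lambda$ and $\|s_\lambda\|_2\lesssim R(\Lambda/\lambda)^\sigma$ for $\lambda>\Lambda$. By \eqref{T},
\[
R(\Lambda^\sigma-1)\le\|Ts\|_{\dot H^\sigma}\le PR\Lambda^{\sigma-\delta}.
\]
Thus $\Lambda^\delta\le1+P$, as required. \qed

\section{The Modified Novikov-Veselov Equation}\label{s:mnv}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $s(t)=\calS u(t)$. By \eqref{IST} we have $|s(t)|=|s(0)|$, $u(t)=\calS s(t)$ and $\ulin(t)=\calS_0s(t)$.

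\emph{Bounds at fixed time.} Part (i) is Theorem~\ref{t:S}(a) applied to $s(t)$. By Theorem~\ref{t:S}(b), $\calS$ has Lipschitz constant $\lesssim\jR^8$ on the ball of radius $R$. This gives (v) and, when used twice, \eqref{main-lip}. The two inequalities in Theorem~\ref{t:S}(d) give \eqref{main-sob}.

\emph{Strichartz bounds.} Given $p$, choose $2<p_1<\min(p,2.05)$. Theorem~\ref{t:S}(c) with $\sigma=1/p_1$ and the linear Strichartz estimate yield
\[
\|u\|_{S^{p_1}}\lesssim\jR^{3+\frac4{p_1+1}}\|\ulin\|_{S^{p_1}}\lesssim\jR^{9/p_1}R .
\]
Interpolating with $\|u\|_{L^\infty L^2}=R$, we obtain $\|u\|_{S^p}\lesssim\jR^{9/p}R$.

\emph{Bounds in $\dot X^\sigma$.} By time reversal it suffices to consider $t\ge0$. Fix a small constant $\epsilon$, depending only on $\sigma$. Since $R^4\|u\|_{S^4}^4\lesssim\jR^{17}$, we can divide $[0,\infty)$ into $J\lesssim\jR^{17}$ intervals $I_i=[t_i,t_{i+1})$ on which $R\|u\|_{S^4(I_i)}\le\epsilon$.

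Proposition~\ref{p:local} gives $\|u\|_{\dot X(I_i)}\lesssim R$. If $u_0\in H^\sigma$, then $\|u\|_{\dot X^\sigma}$ is finite by Theorem~\ref{t:NPT}, and the Duhamel term on $I_i$ can be absorbed. So $\|u\|_{\dot X^\sigma(I_i)}\lesssim\|u(t_i)\|_{\dot H^\sigma}$. Each right-hand side is controlled directly by \eqref{main-sob}, so no constants accumulate. Summing over $i$ completes the proof of (ii) and (iv).

\emph{Derivatives of the flow map.} Let $y$ be the $j$-th derivative of the flow map at $u_0$, evaluated on $j$ unit vectors. Then $\|y(0)\|_2\le1$, and on $I_i$
\[
y=S_{NV}(t-t_i)y(t_i)+3NL(u,u,y)+G_i .
\]
Here $G_i=0$ if $j=1$. In general $G_i$ is a sum of terms $NL(y_1,y_2,y_3)$, where each $y_l$ is $u$ or a derivative of order less than $j$. By induction and Proposition~\ref{p:local}, $\|G_i\|_{\dot X(I_i)}\le P$.

The operator $3NL(u,u,\cdot)$ has norm at most $\frac12$ on $\dot X(I_i)$. Therefore $\|y\|_{\dot X(I_i)}\lesssim\|y(t_i)\|_2+P$, and for finite $t_{i+1}$
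\[
y(t_{i+1})=U(t_{i+1},t_i)y(t_i)+r_i,\qquad\|r_i\|_2\le P .
\]
Here $U(t,t')$ is the differential at $u(t')$ of the flow from time $t'$ to time $t$. By the chain rule,
\[
y(t_i)=U(t_i,0)y(0)+\sum_{l<i}U(t_i,t_{l+1})r_l .
\]
By \eqref{main-lip}, every $U(t,t')$ has norm $\lesssim\jR^{16}$ on $L^2$. Hence $\|y\|_{\dot X}\le J^2P$, which is polynomial in $R$. This completes the proof of (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
a) Take $u_0=\calS v$, with $v$ from Proposition~\ref{p:example}. Then $\ulin(0)=\ol{\hat v}$, and the claim follows.

For the other two parts, note that scattering implies $|\hat u(t)|\to|\calS u_0|$ in $L^2$. By Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_{t\to\infty}\|u(t)\|_{\dot H^\sigma}\ge\||k|^\sigma\calS u_0\|_2,\qquad\sigma\in\R .
\end{equation}

b) Take $u_0=v$, again from Proposition~\ref{p:example}. Since $\hat v$ vanishes near the origin, $v$ lies in every $\dot H^\sigma$. Since $\calS v$ is continuous and $\calS v(0)\ne0$, the right side of \eqref{fatou} is infinite for $\sigma\le-1$.

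c) Take $u_0=R\varphi$, where $\varphi$ is a fixed smooth function supported in the unit disc with $\|\varphi\|_2=1$. For each $k$, the function $f(\cdot,k)$ is holomorphic in $\{|z|>1\}$, is bounded by $1$, and vanishes at infinity. The Schwarz lemma and \eqref{b-a} give $|\calS u_0|\le1$. As $\|\calS u_0\|_2=R$, at least half of the mass of $\calS u_0$ lies in $\{|k|^2\ge R^2/2\pi\}$. So for $\sigma>0$,
\[
\||k|^\sigma\calS u_0\|_2\gtrsim R^{1+\sigma}\approx R^\sigma\|u_0\|_{\dot H^\sigma},
\]
and \eqref{fatou} gives the first claim.

Finally, suppose that \eqref{main-lip} holds with constant $L$. Applying it to the translates of $u$ gives $\|\nabla u(t)\|_2\le L\|\nabla u_0\|_2$. The case $\sigma=1$ then forces $L\gtrsim R$.
\end{proof}

\end{document}
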